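\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\K}{\mathbb{K}}
\newcommand{\p}{\mathbb{P}^2}
\newcommand{\A}{\mathbb{A}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}[1]{\langle #1\rangle}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{conj}[equation]{Conjecture}
\newtheorem{dfn}[equation]{Definition}

\begin{document}
\title{Distinct cuspidal curves with the same complement have distinct cusps.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
P. Costa found unicuspidal plane curves of degree $4m+1$, $m\ge2$, which have isomorphic complements without being projectively equivalent. We show that, in characteristic zero, such curves always differ locally: two cuspidal curves with isomorphic complements are projectively equivalent if and only if their singularities are analytically isomorphic. Thus the complement does not determine the analytic type of a cusp, and this type is the only information that it misses. The statement fails for singularities with two branches. The proof also gives equations for all the cuspidal counterexamples to Yoshihara's conjecture.
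\end{abstract}
\maketitle

\section{The conjecture.}

The ground field $\K$ is algebraically closed of characteristic zero, and plane curves are irreducible. Two curves are \emph{equivalent} if an automorphism of $\p$ sends one onto the other. Two singular points are \emph{isomorphic} if their complete local rings are isomorphic $\K$-algebras; over $\mathbb C$ this is analytic equivalence. A \emph{cusp} is a singular point with one branch.

\begin{conj}[\cite{Yos84}]
Two plane curves with isomorphic complements are equivalent.
\end{conj}

We keep the terminology of \cite{Cos12}.

\begin{dfn}
A curve $C\subset\p$ has \textbf{type I} if $C\setminus\{p\}\simeq\A^1$ for some point $p$, and \textbf{type II} if $C\setminus L\simeq\A^1$ for some line $L$.
\end{dfn}

The conjecture holds if one of the two curves has type II (\cite{Yos84}, \cite[Theorem 1]{Hem19}). Blanc \cite{Bla09} disproved it in degree $39$. Costa \cite{Cos12} then found counterexamples of type I in each degree $4m+1\ge9$, and these move in one-parameter families \cite[Proposition A.3]{BFH}. Hemmig \cite{Hem19} proved the conjecture up to degree $7$ and disproved it in degree $8$.

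Costa distinguishes his curves through their embeddings, which leaves open whether they are isomorphic. We prove that not even their cusps are isomorphic, and that the same holds for every counterexample whose singularities are cusps. In other words, \emph{the conjecture becomes true for cuspidal curves if one also asks for isomorphic singularities} (Theorem \ref{main}).

Section 2 constructs isomorphisms between complements. It extends Costa's construction from the conic to the curves of Fibonacci degree of Kashiwara \cite{Kas87}. Section 3 shows that the resulting curves can be recovered from their cusps. Section 4 proves that there are no other cuspidal counterexamples. The conclusion gives examples and shows that the hypotheses are needed.

\section{The construction.}

\subsection{Frames}
Put $R=\K[X,Y,Z]$ and $\Omega=dX\wedge dY\wedge dZ$. The sign $\doteq$ means equality up to a non-zero constant.

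\begin{dfn}
Let $w\in R$ be an irreducible form of degree $q$ prime to $3$. A \textbf{frame} over $w$ is a triple $(x,y,z)$ of homogeneous elements of $R[1/w]$, with $\deg y=3$, such that
\[xz=y^q+w^3,\qquad dw\wedge dx\wedge dy\doteq wx\,\Omega,\qquad R[1/w]=\K[w^{\pm1},x,y,z].\]
\end{dfn}

For a frame, $R[1/w]/(x)=\K[s^{\pm1},z]$ with $s$ of degree $1$. So $x$ is an irreducible form times a power of $w$. This form defines a curve of type I, which we write $\{x=0\}$. We get new frames by exchanging $x$ and $z$. We also get new frames by adding to $y$ a homogeneous element of degree $3$ of $x\K[x,w^{\pm1}]$, and changing $z$ accordingly.

\begin{lemma}\label{criterion}
If $x$ is an irreducible form prime to $w$, the third condition follows from the first two and from $R[1/wx]=\K[w^{\pm1},x^{\pm1},y]$.
\end{lemma}

\begin{proof}
The threefold $V=\{xz=y^q+w^3,\ w\ne0\}$ is smooth, and $dw\wedge dx\wedge dy/x$ is a volume form on it. The morphism $\operatorname{Spec}R[1/w]\to V$ is birational and \'etale, hence an open immersion. Its image contains $\{x\neq0\}$ and meets the irreducible divisor $\{x=0\}$. The image is affine and its complement has codimension at least $2$, so it is $V$.
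\end{proof}

The following polynomials are those of \cite{Kas87}. Set $G=XYZ-X^3-Y^3$ and
\[q_{-1}=q_0=1,\quad q_{n+1}=3q_n-q_{n-1},\qquad P_{-1}=X,\quad P_0=Y,\quad P_{n+1}=\frac{G^{q_n}+P_n^3}{P_{n-1}}.\]
Thus $P_1=YZ-X^2$ and $(q_1,q_2,q_3,\dots)=(2,5,13,\dots)$. No $q_n$ is divisible by $3$, and $q_{n-1}q_{n+1}=q_n^2+1$.

\begin{lemma}
For $n\ge0$, $P_n$ is an irreducible form of degree $q_n$, and $(P_{n-1},G,P_{n+1})$ is a frame over $P_n$.
\end{lemma}

\begin{proof}
Lemma \ref{criterion} gives the case $n=0$. Assume the statement up to $n$, and that $P_{n+1}\in R$. The form $P_{n+1}$ is prime in $R[1/P_n]$. It is not divisible by $P_n$, since $G$ is an irreducible cubic. So it is irreducible. Modulo $P_n$ we have $G^{q_{n-1}}\equiv-P_{n-1}^3$, whence
\[P_{n-1}^3P_{n+1}^3\equiv G^{3q_n}\equiv-P_{n-1}^3G^{q_{n+1}}.\]
Therefore $P_{n+2}\in R$, and Lemma \ref{criterion} applies to $(P_n,G,P_{n+2})$ over $P_{n+1}$.
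\end{proof}

We write $Q_n=\{P_n=0\}$.

\subsection{The curves}
Fix $n\ge1$ and put $w=P_n$, $q=q_n$. Choose a \emph{base frame} $(x_0,y_0,x_1)$. For $n\ge2$ it is one of the two frames $(P_{n\mp1},G,P_{n\pm1})$. For $n=1$ it is $(Zw^2,Xw,Y)$.

\begin{dfn}
A \textbf{word} is a sequence $f=(f_1,\dots,f_r)$, $r\ge0$, of non-zero elements of $x\K[x,w^{\pm1}]$. Each $f_i$ must be homogeneous of degree $3$, where $x$ is given the degree of $x_1$ for odd $i$ and that of $x_0$ for even $i$. Put $j_i=\deg_xf_i$. If $n=1$, we also require that all $j_i\ge3$ and that $f_1$ has no term linear in $x$.
\end{dfn}

A word defines frames $(x_i,y_i,x_{i+1})$ and a curve of type I by
\begin{equation}\label{rec}
y_i=y_{i-1}+f_i(x_i,w),\qquad x_{i+1}=\frac{y_i^q+w^3}{x_i},\qquad C(f)=\{x_{r+1}=0\}.
\end{equation}

For a homogeneous rational function $g$, put $\delta(g)=\deg g-q\ord_wg$. Let $d_i=\delta(x_i)$ and $e_i=\delta(y_i)$. We have $j_1d_1>e_0$: this is clear for $n=1$, and for $n\ge2$ it follows from $j_1d_1\equiv3\bmod q$ and $d_1\nmid3$. By induction, for $i\geq 1$,
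\begin{equation}\label{degrees}
e_i=j_id_i>e_{i-1},\qquad d_{i+1}=(qj_i-1)d_i>e_i,\qquad \deg C(f)=d_1\prod_{i=1}^r(qj_i-1).
\end{equation}

Two words $f,f'$ are \emph{similar} if $f_i'(\alpha_ix,w)=f_i(x,w)$ for all $i$, where $\alpha_i\in\K^*$, $\alpha_i\alpha_{i+1}=1$, and $\alpha_1^3=1$ if $n\ge2$. \emph{Similar words give equivalent curves.} Indeed, some diagonal linear map fixes $w$ and $y_0$ and multiplies $x_1$ by $\alpha_1$. This is clear for $n=1$. For $n\geq2$, the diagonal maps fixing $G$ multiply $(P_{k-1},P_k)$ by arbitrary pairs of cube roots of unity, by induction on $k$.

For instance, when $n=1$ the word $(cx^3)$ is similar to $(-x^3)$, which gives $y_1=G$ and $x_2=P_2$. Together with \eqref{degrees}, this shows:
\begin{equation}\label{large}
\deg C(f)>3q\quad\text{unless $C(f)$ is equivalent to some $Q_k$.}
\end{equation}

For $\lambda\in\K^*$, define the word $f^\lambda$ by $f_i^\lambda(x,w)=f_i(x,\lambda w)$. Let $x_i^\lambda,y_i^\lambda$ be the corresponding elements of $R[1/w]$.

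\begin{lemma}\label{twist}
Let $h\in\K(w,x_{r+1})$ be zero, or homogeneous of degree $3$ with $\delta(h)<0$. The graded automorphism $\theta$ of $\operatorname{Frac}R$ given by
\[\theta(w)=w/\lambda,\qquad\theta(x_{r+1}^\lambda)=x_{r+1},\qquad\theta(y_r^\lambda)=y_r+h\]
preserves the valuation ring $R_{(w)}$. In particular $\p\setminus C(f^\lambda)\simeq\p\setminus C(f)$.
\end{lemma}

\begin{proof}
The elements $\hat x_i=\theta(x_i^\lambda)$ and $\hat y_i=\theta(y_i^\lambda)$ satisfy
\[\hat x_i\hat x_{i+1}=\hat y_i^q+\lambda^{-3}w^3,\qquad \hat y_{i-1}=\hat y_i-f_i(\hat x_i,w).\]
We show by descending induction that $\delta<-e_i$ on each of
\[\hat x_{i+1}/x_{i+1}-1,\qquad \hat y_i/y_i-1,\qquad \hat x_i/x_i-1.\]
The third bound follows from the first two, because $\delta(w^3/y_i^q)=-qe_i$. The first two hold for $i=r$. Suppose that all three hold for some $i\ge1$. Each monomial of $f_i(x_i,w)$ has $\delta\le e_i$, so $\delta(\hat y_{i-1}-y_{i-1})<0$. As $e_{i-1}<e_i$, the first two bounds hold for $i-1$.

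Thus $\hat x_0/x_0$, $\hat y_0/y_0$ and $\hat x_1/x_1$ lie in $1+wR_{(w)}$. It follows that $\theta(R)\subset R_{(w)}$. For $n=1$, use $(X,Y,Z)=(y_0/w,x_1,x_0/w^2)$. For $n\ge2$, use
\[R[1/x_1]=\K\bigl[x_1^{\pm1},w,y_0,(y_0^{d_1}+x_1^3)/w\bigr].\]
So the birational map of $\A^3$ defined by $\theta$ is regular at the generic point of $\{w=0\}$. It is \'etale there, since $\theta(\Omega)\doteq\Omega$, and it sends this divisor into itself. Hence $\theta(R_{(w)})=R_{(w)}$.

Finally take $h=0$, and let $x,x^\lambda\in R$ be equations of the two curves. We have $R[1/x]=\K[w^{\pm1},x^{\pm1},y_r]\cap R_{(w)}$, and likewise for $x^\lambda$. So $\theta$ sends $R[1/x^\lambda]$ onto $R[1/x]$, and we pass to degree $0$.
\end{proof}

\section{The counterexamples.}

\subsection{Comparing two cusps}
Let $f$ be a word with $r\ge1$, and let $d=\deg C(f)$. The equations $w=1$, $x_{r+1}=0$ define $q$ copies of $\A^1$ in $\A^3$, permuted simply transitively by the $q$-th roots of unity. On each of them $y_r$ is a constant with $y_r^q=-1$, and $\tau=x_r$ is a coordinate. Choose one of them; it maps isomorphically onto $C(f)\setminus Q_n$.

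In this section we restrict all functions to this line, and we write $f_i(x)$ for $f_i(x,1)$. The complete local ring of the cusp becomes a subring of $\K((1/\tau))$. We write $|g|$ for the degree in $\tau$, $\ord g=-|g|$ and $\dot g=dg/d\tau$. The symbols $O(k)$ and $o(k)$ denote series of order $\ge k$ and $>k$ respectively. By \eqref{rec}, for $1\le i\le r$,
\[|y_i|<|x_i|,\qquad |y_{i-1}|=j_i|x_i|,\qquad |x_{i-1}|=(qj_i-1)|x_i|.\]

Let $f'$ be a second word, with the same base frame and the same $j_1,\dots,j_r$. \emph{Until Theorem \ref{family}, we assume that the cusps of $C(f)$ and $C(f')$ are isomorphic.} We identify their complete local rings and the fraction fields of these rings. Objects attached to $f'$ carry a prime. If $g$ and $g'$ have the same order, let $\lim g'/g$ be the constant term of $g'/g$, and put
\[\dv g=\log\frac{g'/g}{\lim g'/g}.\]
Our aim is to show that $f$ and $f'$ are similar.

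\begin{lemma}\label{recover}
Suppose that $\dv{x_i}$ and $\dv{y_i}$ are $o(|y_i|)$ for some $i\in\{0,\dots,r\}$. Then the line for $f'$ can be chosen so that $\lim y_i'/y_i=1$. With this choice, the constants $\alpha_l=\lim x_l'/x_l$ satisfy
\[\alpha_{l-1}\alpha_l=1,\qquad f_l'(\alpha_lx)=f_l(x)\qquad(i<l\le r).\]
Moreover, put $x_r'/\alpha_r=\tau+\eta$. Then $\eta/\tau=o(0)$, and
\[x_l'=\alpha_l\,x_l(\tau+\eta),\qquad y_l'=y_l(\tau+\eta)\qquad(i\le l\le r).\]
\end{lemma}

\begin{proof}
Put $\beta=\lim y_i'/y_i$, so that $y_i'=\beta y_i+o(0)$. If $i<r$, the relation $x_ix_{i+1}=y_i^q+1$ gives $\alpha_i\alpha_{i+1}=\beta^q$ and $\dv{x_{i+1}}=o(|y_i|)$. Hence
\[y_{i+1}'-\beta y_{i+1}=f_{i+1}'(\alpha_{i+1}x_{i+1})-\beta f_{i+1}(x_{i+1})+o(0).\]
The left side has degree less than $|x_{i+1}|$. The polynomial in $x_{i+1}$ on the right has no constant term, so it vanishes. The hypothesis therefore holds for $i+1$, with the same $\beta$. At the end we find $y_r'=\beta y_r$, so $\beta^q=1$. Changing the line makes $\beta=1$. The last formulas follow from \eqref{rec}.
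\end{proof}

In each case below, the cusp is $(0:0:1)$. We shall use formal coordinates $(u,v)$ at this point, with $u=X/Z$ of order $m$ and $\ord v>4m$.

The dualizing sheaf of $C(f)$ is $\mathcal O(d-3)$. Its section $Z^{d-3}$ is a differential on $\A^1$ with the same zeros as $Z^{d-3}d\tau$. So $\omega=Z^{d-3}d\tau$ generates the module of Rosenlicht differentials at the cusp. The completion of this module depends only on the complete local ring, so $\omega'/\omega$ is a unit of that ring. Consequently
\begin{equation}\label{invariants}
\dv u,\ \dv\omega\in\K u+O(2m).
\end{equation}
Once Lemma \ref{recover} has been applied, we have $\dv\omega=(d-3)\dv Z+\log(1+\dot\eta)$.

\subsection{Recovering the word}

\begin{lemma}\label{conic}
If $n=1$ and $j_1\ge5$, then $f$ and $f'$ are similar.
\end{lemma}

\begin{proof}
Write $x=x_1=Y$, $j=j_1$, $\xi=|x|$ and $e=j\xi$. The polynomials $f_1,f_1'$ are odd, and
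\[X=y_1-f_1(x),\qquad Z=(X^2+1)/x.\]
Take $v=w/Z^2=Z^{-2}$. Then $m=(j-1)\xi$, and $\ord v=4m+2\xi$ is not a multiple of $m$. So each of $u'/u$ and $v'/v$ is a non-zero constant plus a series of Laurent monomials in $u,v$ of positive order.

Since $X=-f_1(x)(1+o(e-\xi))$, such a monomial is an even series in $1/x$ multiplied by $1+o(e-\xi)$. Its order is at least $2\xi$. Hence $u'/u$ and $v'/v$ are even series in $1/x$ up to $o(e)$. The same then holds for $Z'/Z$, $X'/X$ and $x'/x$. With $\beta=\lim X'/X$, we obtain
\[y_1'=X'+f_1'(x')=\beta y_1+(\text{an odd Laurent series in }1/x)+o(0).\]
As $|y_1|=|y_1'|<\xi$, the odd series is $o(0)$. Also $\dv x=O(2\xi)$. So Lemma \ref{recover} applies with $i=1$, and we may assume $\beta=1$. Then $f_1'(\alpha_1x)$ and $f_1(x)$ have the same leading term.

Suppose that they differ. Their difference has degree $j_0$ with $3\le j_0<j$, so $k_0=(j-j_0)\xi<m$. Let $k=\min(k_0,\ord(\eta/\tau))$ and write $\eta/\tau=\gamma\tau^{-k}+o(k)$. Modulo $o(k)$, \eqref{invariants} gives $\dv u=\dv\omega=0$. The first equality yields $\dv X=\dv Z=\dv x=\xi\gamma\tau^{-k}$. The second becomes
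\[\bigl((d-3)\xi+1-k\bigr)\gamma=0.\]
Since $d-3>m>k$, we get $\gamma=0$. But then $k=k_0$ and $\dv X$ has order exactly $k$, a contradiction.
\end{proof}

\begin{lemma}\label{others}
The words $f$ and $f'$ are similar in all the remaining cases.
\end{lemma}

\begin{proof}
If $n=1$ and $j_1=3$, we may assume $f_1=f_1'=-x^3$, and $r\ge2$. We then drop the first letter and renumber, so that the recursion starts from $(P_0,G,P_2)$. This leaves two cases, both with $y_0=G$:
\[\text{(A)}\quad x_1=P_{n-1},\ n\ge2;\qquad\qquad\text{(B)}\quad x_1=P_{n+1},\ n\ge1.\]
It suffices to show that Lemma \ref{recover} applies with $i=0$ and that $\alpha_1^3=1$.

\emph{Step 1: local coordinates.}
Write $j=j_1$, $\xi=|x_1|$, $e=|G|=j\xi$, $a=q_{n-1}$ and $c=q_{n-2}$. Thus $q=3a-c$ and $qc=a^2+1$. In case (A) we have $2c\le a\le3c$, and $j\ge4$ if $n=2$. In case (B) we have $j\ge3$ if $n=1$.

Put $\rho=P_{n-1}^3/G^a$ in case (A), and $\rho=G^a/P_{n-1}^3$ in case (B). Its order is $b=(j\deg x_1-3)\xi>e$. Since $w=1$,
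\begin{equation}\label{rho}
P_{n-2}=G^a(1+\rho)\quad\text{in case (A)},\qquad P_{n-2}=P_{n-1}^3(1+\rho)\quad\text{in case (B)}.
\end{equation}
Let $b_k=\ord(G^{q_k}/P_k^3)$. In case (A), $b_{n-1}=-b$ and $b_{n-2}=qe$. In case (B), $b_{n-1}=b$ and $b_{n-2}=qe+3b$. When $b_k>0$, the recursion for the $P_k$ gives $b_{k-1}=3b_k-b_{k+1}$. Hence $b_k>b$ for $-1\le k\le n-2$.

Write $g\approx h$ if $g/h=1+o(b)$. We have shown that $P_{k-1}P_{k+1}\approx P_k^3$ for $0\le k\le n-2$. Therefore
\[P_k\approx(X^2/Y)^{q_k}(Y/X)^{q_{k+1}}\qquad(-1\le k\le n-1).\]
The cases $k=n-1$ and $k=n-2$ determine $m:=\ord(Y/X)$ and give $|X^2/Y|=d$. The values, divided by $\xi$, are as follows.
\[
\begin{array}{c|c|c}
 &\text{(A)}&\text{(B)}\\ \hline
|P_{n-1}|&1&qj-1\\
b&aj-3&q_{n+1}j-3\\
m&a^2j-c&q(qj-1)\\
d&a(qj-1)&q_{n+1}(qj-1)\\
3d-7m-e&(a^2-c^2-2)j+7c-3a&(q^2-a^2-2)j-q+c\\
8m-3d&(c^2+1)j+3a-8c&(a^2+1)j-c
\end{array}
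\]
All the entries are positive. Moreover $e<b<m$ if $n\ge2$, and $e<m<b<2m$ if $n=1$. It follows that $Z=(X^3+Y^3+G)/XY\approx X^2/Y$. So $u\approx Y/X$, and
\begin{equation}\label{monomials}
P_{n-1}\approx Z^au^q,\quad P_{n-2}\approx Z^cu^a,\qquad\text{that is,}\qquad Z\approx\frac{P_{n-2}^q}{P_{n-1}^a},\quad u\approx\frac{P_{n-1}^c}{P_{n-2}^a}.
\end{equation}

The cubic $G=0$ has a node at $(0:0:1)$. Write $G/Z^3=v\cdot(u-h(Y/Z))$ there, with $h$ a power series of order $2$. Then $(u,v)$ are formal coordinates, and $v\approx G/(Z^3u)$ on our curve. So $\ord v=3d-e-m$, and the last two rows of the table give
\[6m<\ord v<7m-e.\]

\emph{Step 2: applying Lemma \ref{recover}.}
By these inequalities, $v'$ is a unit times $v$ plus a multiple of $u^7$, and $\dv v=o(e)$. Also $\dv u=o(e)$. From \eqref{rho} and \eqref{monomials},
\[Z^{-q}\approx v^a(1+\rho)\quad\text{in case (A)},\qquad Z^{-q}\approx u^{q_{n+1}}(1+\rho)\quad\text{in case (B)}.\]
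So $\dv Z=o(e)$. The same follows for $\dv G$ and $\dv{P_{n-1}}$, and hence for $\dv{x_0}$. Lemma \ref{recover} applies with $i=0$.

Put $\kappa=\alpha_1^3-1$; we must prove $\kappa=0$. We have $\dv{1+\rho}=\kappa\rho+o(b)$. For a Laurent monomial $g$ in $x_0,G,x_1$ we have $\dv g=\log(g(\tau+\eta)/g(\tau))$. Now $u\approx g\,(1+\rho)^{-a}$ for such a monomial $g$ of order $m$, and $\dv u=O(m)$. This forces
\[\ord(\eta/\tau)\ge\min(m,b)>b/2.\]
From now on we compute modulo $o(b)$. Then $\dv g=\eta\dot g/g$ for all these monomials, and $\dv\omega=(d-3)\dv Z+\dot\eta$.

\emph{Step 3: the case $n\ge2$.}
Here $b<m$. So $\eta/\tau=\gamma\tau^{-b}$ for a constant $\gamma$, and $\dv u=\dv\omega=0$ by \eqref{invariants}. By \eqref{monomials}, $a\dv Z=\dv{P_{n-1}}=|P_{n-1}|\gamma\tau^{-b}$. Thus
\[\bigl((d-3)|P_{n-1}|-a(b-1)\bigr)\gamma=0.\]
The first factor is positive: $d-3\ge ab$ in case (A), while $d-3\ge b$ and $|P_{n-1}|\ge a$ in case (B). So $\gamma=0$. Then $0=\dv u=-a\kappa\rho$, and $\kappa=0$.

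\emph{Step 4: the case $n=1$.}
Write $x=x_1$. We have $xY=G^2+1$, $X=Y^3(1+\rho)$ and
\[m=(4j-2)\xi,\qquad b=(5j-3)\xi,\qquad d=(10j-5)\xi.\]
By Step 2, $\dv v=O(m)$. Since $\ord(u^7/v)=(3j-1)\xi<m$, the term $u^7$ does not occur in $v'$. Since $u^8/v=o(b)$, we get $\dv v\in\K u$. With \eqref{invariants}, the three quantities
\[\dv u=-2\dv Y-\kappa\rho,\qquad \dv v=\dv G-3\dv Z-\dv u,\qquad \dv\omega=(d-3)\dv Z+\dot\eta\]
therefore lie in $\K u$. Also $\dv Z=5\dv Y+2\kappa\rho$ and $\dv x=2\dv G-\dv Y$, the latter because $m+2e>b$. Solving these linear relations gives constants $\gamma_1,\gamma_2,\gamma_3$ with
\begin{equation}\label{three}
\eta\frac{\dot x}x=\gamma_1u-\frac52\kappa\rho,\qquad
\eta\frac{\dot G}G=\gamma_2u-\frac32\kappa\rho,\qquad
\dot\eta=\gamma_3u+\frac{d-3}2\kappa\rho.
\end{equation}
Put $\varphi=x/\dot x$ and $N=\varphi\dot G/G=j+o(0)$. The first two equations give $\gamma_2=j\gamma_1$ and
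\[\gamma_1(N-j)u=\tfrac12(5j-3)\kappa\rho.\]
If $\gamma_1=0$ we are done, so assume $\gamma_1\ne0$. Still modulo $o(b)$, we have $\varphi\dot u=(2-4N)u$ and $\varphi\dot\rho=-(5j-3)\rho$. Multiply the first equation of \eqref{three} by $\varphi$ and differentiate:
\[\dot\eta=\dot\varphi\,\bigl(\gamma_1u-\tfrac52\kappa\rho\bigr)+(2-4j)\gamma_1u+\tfrac12(5j-3)\kappa\rho.\]
Comparison with the third equation shows that $\dot\varphi-1/\xi$ has order at least $b-m\ge2\xi$. But $(\dot\varphi-1/\xi)\dot x^2$ is a polynomial in $\tau$, and $|\dot x^2|=2\xi-2$. So $\dot\varphi=1/\xi$ exactly. The coefficients of $\rho$ now give
\[(5j-3-5/\xi)\kappa=(d-3)\kappa.\]
Since $d>5j$, we conclude that $\kappa=0$.
\end{proof}

\subsection{The families}
Call a word \emph{special} if $r=0$, or if $n=r=1$ and $f_1$ is a monomial. For a special word, all the $f^\lambda$ are similar.

\begin{thm}\label{family}
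Let $f$ be a word which is not special. The unicuspidal curves $C(f^\lambda)$, $\lambda\in\K^*$, have isomorphic complements. There is a finite subgroup $\Gamma_f\subset\K^*$ such that the following conditions are equivalent:
\begin{enumerate}
\item $C(f^\lambda)$ and $C(f^\mu)$ are equivalent;
\item their cusps are isomorphic;
\item $\lambda/\mu\in\Gamma_f$.
\end{enumerate}
\end{thm}

\begin{proof}
The complements are isomorphic by Lemma \ref{twist}. Let $\Gamma_f$ be the group of those $\lambda$ for which $f^\lambda$ is similar to $f$. Then $(3)\Rightarrow(1)\Rightarrow(2)$, and Lemmas \ref{conic} and \ref{others} give $(2)\Rightarrow(3)$.

It remains to see that $\Gamma_f$ is finite. A monomial $x^jw^l$ of $f_i$ imposes the condition $\lambda^l\alpha_i^j=1$. If $n\ge2$, then $l\ne0$ and $\alpha_i^3=1$, which suffices. If $n=1$, then $l=(3-j)/2$ in $f_1$ and $l=(3-5j)/2$ in $f_2$. So two monomials of $f_1$, or the leading monomials of $f_1$ and $f_2$, give two independent characters of $(\lambda,\alpha_1)$.
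\end{proof}

\section{There are no other counterexamples.}

\subsection{Towers}
A \emph{tower} is a sequence of blow-ups in which each centre lies on the last exceptional curve. Suppose that an isomorphism $\psi\colon\p\setminus C\to\p\setminus D$ does not extend to an automorphism of $\p$. We use the following facts (\cite{Bla09}; \cite[Lemmas 2.1, 2.4 and Proposition 2.6]{Hem19}).

The two curves are rational, of the same degree $d$. If $d\ge3$, each has exactly one singular point, and these points have the same number of branches. The minimal resolution of $\psi$ consists of two towers $\chi,\epsilon\colon V\to\p$. The strict transforms $\tilde C,\tilde D\subset V$ are $(-1)$-curves. The exceptional loci of $\chi$ and $\epsilon$ are trees with simple normal crossings, of the form $E\cup\tilde D$ and $E\cup\tilde C$, with last curves $\tilde D$ and $\tilde C$.

We also need the theorem of Borodzik and Livingston \cite{BL14}: the semigroup $\Sigma$ of the cusp of a rational unicuspidal curve of degree $d$ satisfies
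\begin{equation}\label{BL}
\#(\Sigma\cap[0,ld])=(l+1)(l+2)/2\qquad(0\le l\le d-3).
\end{equation}
It is proved over $\mathbb C$, and holds over $\K$ by the Lefschetz principle.

\begin{lemma}\label{disjoint}
If $C$ has type I and $d\ge3$, then $\tilde C\cap\tilde D=\emptyset$. Hence $\tilde C$ meets the exceptional locus of $\chi$ transversally, at a single smooth point of that locus.
\end{lemma}

\begin{proof}
The curve $\tilde C$ meets $E\cup\tilde D$ in one point. Since $E\neq\emptyset$ and $E\cup\tilde C$ is a tree with simple normal crossings, this is a smooth point of $E$, the intersection with $E$ is transversal, and $E$ is connected.

Suppose that $\tilde D$ passes through this point. Then it meets $E$ nowhere else, so the last centre of $\chi$ lies on only one exceptional curve. Let $\gamma$ be the image under $\chi$ of a smooth germ transversal to $\tilde D$ at a general point. Let $\mu_1,\dots,\mu_k$ be its multiplicities at the centres of $\chi$, so that $\mu_{k-1}=\mu_k=1$. With $s=\tilde C\cdot\tilde D+1\ge2$, the multiplicities of $C$ are $s\mu_1,\dots,s\mu_{k-1},s-1$. Put $\sigma=\sum\mu_i$ and $\beta=\sum\mu_i^2$. Since $\tilde C$ is a $(-1)$-curve,
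\[d^2=s^2\beta-2s,\qquad3d=s\sigma,\qquad\text{so}\qquad s(9\beta-\sigma^2)=18.\]
The number $9\beta-\sigma^2$ is even, and it is not $6$. So $s=9$, $d=3\sigma$ and $9\beta=\sigma^2+2$. In particular $\sigma=9i+4$ or $\sigma=9i+5$ for some $i\geq0$.

The semigroup $\Sigma'$ of $\gamma$ has $(\beta-\sigma)/2$ gaps. It is generated by the intersection numbers of $\gamma$ with images of general germs transversal to components of $E$. These germs meet $C$ with $9$ times that multiplicity, so $9\Sigma'\subset\Sigma$. For $l=3i$ we obtain
\[\#(\Sigma\cap[0,ld])\ge\#(\Sigma'\cap[0,i\sigma])\ge i\sigma+1-\frac{\beta-\sigma}2=\frac{(l+1)(l+2)}2+1.\]
This contradicts \eqref{BL}.
\end{proof}

\subsection{Pencils}
The pencils below were studied by Miyanishi and Sugie \cite{MS81} and classified by Kashiwara \cite{Kas87}. We need this classification in terms of frames, so we include proofs.

A \emph{pencil} will mean a tower $V\to\p$ together with a $\mathbb P^1$-fibration $V\to\mathbb P^1$, such that the last exceptional curve $H$ is a section and the other exceptional curves lie in fibres.

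Counting the Picard rank shows that each fibre has exactly one non-exceptional component. We call its image in $\p$ the \emph{curve of the fibre}. In a reducible fibre this component is the only $(-1)$-curve, so it is multiple and misses $H$. The rest of that fibre is one branch of the exceptional tree at $H$, which the $(-1)$-curve meets once. Hence at most two fibres are reducible. A reducible fibre is \emph{linear} if its exceptional part forms a chain with $H$.

The following fact is immediate by induction on the number of blow-ups.
\begin{itemize}
\item[(T)] If the last curve of a tower has two branches attached to it, then the branch not containing the first curve is a chain, attached by one end.
\end{itemize}
So if two fibres are reducible, one of them is linear. Fact (T) also applies to a fibre with only one $(-1)$-curve, where any component of multiplicity one serves as the first curve.

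Take two fibres outside which all fibres are irreducible. Let $C=\{x=0\}$ and $Q=\{w=0\}$ be their curves, of degrees $d$ and $q$. Then $\p\setminus(C\cup Q)\simeq(\A^1\setminus0)\times\A^1$. Its Picard group and its units show that $\gcd(d,q)=1$ and that the fibration is given by $t=x^q/w^d$. In particular $C$ has multiplicity $q$ and $Q$ has multiplicity $d$.

\begin{lemma}\label{exist}
Let $\deg C\geq3$. Suppose that, in some tower, the strict transform $\tilde C$ is a $(-1)$-curve meeting the exceptional locus transversally at a single smooth point. Then $C$ is the curve of an irreducible or linear fibre of a pencil.
\end{lemma}

\begin{proof}
Discard the blow-ups whose centres are not on $C$. Then $\tilde C$ meets the last curve $E_0$. If $E_0$ has only one exceptional neighbour, contract $E_0$. The curve $\tilde C$ becomes a $0$-curve, which defines the pencil.

Otherwise let $T$ be the chain given by (T). Let $T^*$ be its adjoint chain: its components have self-intersection $\le-2$, and $T$, a $(-1)$-curve and $T^*$ together form a fibre. Blow up the node of $E_0$ which is not on $T$. By further blow-ups of nodes, each on the last curve and none on $E_0$, we create next to $E_0$ the chain $T^*$ followed by a last curve $H$. Now $E_0^2=-2$. So $\tilde C+E_0+T+T^*$ supports a fibre, which is linear, and $H$ is a section.
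\end{proof}

An \emph{$\A^1$-fibration} will be a morphism to $\A^1$ with generic fibre $\A^1$, considered up to automorphisms of the base. The next lemma is a form of Gizatullin's criterion \cite{Giz71}.

\begin{lemma}\label{unique}
Let $C$ be the curve of a fibre of a pencil. Suppose that $\p\setminus C$ has an $\A^1$-fibration $\pi$ other than the one given by the pencil. Then at most one of the other fibres is reducible, and such a fibre is linear.
\end{lemma}

\begin{proof}
Contract the fibre of $C$ to a $0$-curve $F$. Make elementary transformations at $F\cap H$ until $H^2\le-2$. We obtain a completion of $\p\setminus C$ with boundary $F+B$, where all the components of $B$ have self-intersection $\le-2$.

The general fibre of $\pi$ has its only point at infinity on $F$. So the minimal resolution of $\pi$ is a tower, possibly empty, over a point $p\in F$. The boundary then has only one horizontal component $H'$, which is a section and is the last curve of the tower (or $F$, if the tower is empty). The fibre $\Phi=\pi^{-1}(\infty)$ lies in the boundary and contains a curve of self-intersection $\ge-1$. That curve can only be the strict transform $\tilde F$. Thus the tower is not empty, only its first centre lies on $F$, and $\tilde F$ is the only $(-1)$-curve of $\Phi$.

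If $p\in H$, an elementary transformation at $p$ shortens the tower and preserves our assumptions. So we may assume $p\notin H$. The curve $\tilde F$ is multiple in $\Phi$, so it misses $H'$. It therefore has two branches in $\Phi$: one is $B$, and the other meets $H'$. By (T), $B$ is a chain with end $H$.
\end{proof}

\begin{lemma}\label{linear}
With $C,Q,x,w$ as above, suppose that the fibre of $C$ is linear. Then there is a frame $(x,y,z)$ over $w$.
\end{lemma}

\begin{proof}
Contract this fibre onto the component meeting $H$, and remove $H$ and the fibre of $Q$. What remains is a plane $\operatorname{Spec}\K[t,\eta]$, and $R[1/wx]=\K[w^{\pm1},x^{\pm1},\eta]$. Since the fibre is linear, it is recovered by toric blow-ups over one point, which we take as origin, followed by one blow-up which creates $\tilde C$. The last toric divisor has coprime weights $(q,a)$ on $(t,\eta)$. After scaling $\eta$, the last centre is the point $\eta^q/t^a=-1$ of this divisor. Hence
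\[\ord_C\eta=a,\qquad\ord_C(\eta^q/t^a+1)=1,\qquad\ord_C(dt\wedge d\eta/t)=a.\]
Let $s$ be a monomial of degree $1$ in $w,x$. The form $dw\wedge dx\wedge d\eta/wx\doteq ds\wedge dt\wedge d\eta/st$ is a unit of $R[1/wx]$ times $\Omega$. By the last equality above, this unit is $x^aw^{-b}$ for some integer $b$, up to a constant.

Comparing degrees gives $bq-ad=3$. So $3\nmid q$, because $a$ and $d$ are prime to $q$. Put $y=\eta w^b/x^a$. Then $y^q/w^3=\eta^q/t^a$, so $y$ and $z=(y^q+w^3)/x$ lie in $R[1/w]$. Lemma \ref{criterion} concludes the proof.
\end{proof}

\begin{lemma}\label{fibonacci}
Let $C$, of degree $d\ge3$, be the curve of an irreducible or linear fibre. If the conclusion of Lemma \ref{unique} holds, then $C$ is equivalent to some $Q_k$.
\end{lemma}

\begin{proof}
Choose $Q$ as above. The exceptional locus is a chain. Removing a component of multiplicity $\mu$ from a fibre leaves a divisor whose intersection matrix has determinant $\pm\mu^2$. So $H$ is a monomial divisor with weights $(d^2,q^2)$, and its discrepancy is $d^2+q^2-1$. The general member has degree $dq$, so adjunction gives $d^2+q^2+1=3dq$. By the usual descent, $(d,q)=(q_k,q_{k\pm1})$ with $k\ge2$. In particular both fibres are reducible, hence linear.

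Lemma \ref{linear} gives a frame $(x,y,z)$ over $w$ and a frame $(w,y',z')$ over $x$. The conditions on $\Omega$ give $y'\doteq y+h$, with $h\in\K[w^{\pm1},x^{\pm1}]$ of degree $3$. Each monomial of $h$ has a positive exponent in $x$ or in $w$, so it can be absorbed in one of the two frames. After scaling $x$, we may assume $y'=y$. Then
\[R=\K\Bigl[w^{\pm1},x,y,\frac{y^q+w^3}x\Bigr]\cap\K\Bigl[x^{\pm1},w,y,\frac{y^d+x^3}w\Bigr].\]
The same formula holds with $(P_k,P_{k\pm1},G)$ in place of $(x,w,y)$. So a graded automorphism of $R$ sends $x$ to $P_k$.
\end{proof}

\begin{lemma}\label{words}
Suppose that a pencil has two reducible fibres, with curves $C$ and $Q$, and that the fibre of $C$ is linear. Then, in suitable coordinates, $Q=Q_n$ with $n\ge1$ and $C=C(f)$ for a word $f$ over $P_n$.
\end{lemma}

\begin{proof}
If $q=2$, then $Q$ is equivalent to $Q_1$. If $q\ge3$, apply Lemma \ref{exist} to $Q$. Either it returns the given pencil, whose two reducible fibres are then linear, or Lemma \ref{unique} applies to the new pencil. In both cases Lemma \ref{fibonacci} lets us assume $w=P_n$.

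Take a frame $(x,y,z)$ from Lemma \ref{linear}, and work in the $\mathbb Z/q$-graded ring
\[A=R/(w-1)=\K[x_0,y_0,x_1]/(x_0x_1-y_0^q-1).\]
Our frame is the image of the base frame under an automorphism of $A$. By Makar-Limanov's theorem (\cite{ML90}, see \cite[Theorem 3.5]{BBP}), these automorphisms are generated by the exchange of $x_0$ and $x_1$, the diagonal scalings, and the moves $y_0\mapsto y_0+g(x_1)$ fixing $x_1$, with $g\in x\K[x]$.

Take an expression with the fewest exchanges, and collect the scalings. We get $x\doteq x_{r+1}$ and $y\doteq y_{r+1}$, where the $x_i,y_i$ are obtained from a base frame by \eqref{rec} with $w=1$. Here $f_i\in x\K[x]$, and $f_i\ne0$ for $i\le r$. If $q=2$, the Bruhat decomposition of the orthogonal group shows that no linear move lies between two exchanges. After a linear change preserving $w$, we may then assume that $f_1,\dots,f_r$ have degree $\ge2$ and that $f_1$ has no linear term.

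If $r=0$ we are done. Otherwise it remains to show that each $f_i(x_i)$ has weight $3$ in $\mathbb Z/q$. Filter $A$ by giving $x_0,y_0,x_1$ the degrees $q,2,q$. The associated graded ring is a $\mathbb Z/q$-graded domain. By induction, as in \eqref{degrees}, every monomial of $f_i(x_i)$ has larger degree than $y_{i-1}$.

Suppose that $x_i$ is homogeneous and that $y_i$ has weight $3$, as is true for $i=r+1$. Comparing leading forms and subtracting the monomials of $f_i(x_i)$ one at a time, we see that each has weight $3$. So $y_{i-1}$ has weight $3$, and $x_{i-1}=(y_{i-1}^q+1)/x_i$ is homogeneous. Descending induction ends the proof.
\end{proof}

\subsection{The theorem}

\begin{thm}\label{main}
Let $C\subset\p$ be a curve all of whose singular points are cusps, and let $D$ be a curve with $\p\setminus D\simeq\p\setminus C$. Exactly one of the following holds.
\begin{enumerate}
\item The curves $C$ and $D$ are equivalent.
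\item Both are rational and unicuspidal, and their cusps are not isomorphic.
\end{enumerate}
The second case occurs for some $D$ if and only if $C$ is equivalent to $C(f)$ for a word $f$ which is not special. The curves with the same complement are then, up to equivalence, exactly the $C(f^\lambda)$ with $\lambda\in\K^*/\Gamma_f$.
\end{thm}

\begin{proof}
Suppose that $C$ and $D$ are not equivalent. We show that $C$ is equivalent to some $C(f)$ and that, for any such $f$, the curve $D$ is equivalent to some $C(f^\lambda)$. The word $f$ then cannot be special, and all the assertions follow from Theorem \ref{family}.

Both curves have type I and degree $d\ge3$, and neither has type II. By Lemmas \ref{disjoint} and \ref{exist}, each is the curve of an irreducible or linear fibre of a pencil. Identify the two complements with one surface $S$. If $S$ had two $\A^1$-fibrations, Lemmas \ref{unique} and \ref{fibonacci} would make both curves equivalent to the $Q_k$ of degree $d$. So $S$ has only one. It follows that neither curve is equivalent to a $Q_k$, because $P_{k-1}$ and $P_{k+1}$ give two $\A^1$-fibrations of $\p\setminus Q_k$. Below, primes refer to the plane containing $D$.

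\emph{Case 1: the fibration of $S$ has at most one multiple fibre.}
If the fibre of $C$ or of $D$ were irreducible, the corresponding curve $Q$ would be a line, and we would have a curve of type II. So both fibres are linear. By Lemma \ref{words}, $C$ and $D$ are given by words, over forms $w,w'$ of degrees $q,q'$. Fix any such presentation $C=C(f)$. Let $x,x'$ be equations of $C,D$, and let $y,y'$ be the middle terms of the last frames.

The multiple fibre of $S$ is supported on $\{w=0\}=\{w'=0\}$. Let $\ell,\ell'$ be the two classes of lines in $\operatorname{Pic}S=\mathbb Z/d$. Then $q\ell=q'\ell'$ and $3\ell=-K_S=3\ell'$. So $d$ divides $3(q-q')$, and \eqref{large} gives $q=q'$.

The functions $t=x^q/w^d$ and $t'=x'^q/w'^d$ are proportional. Choose a monomial of degree $1$ in $w,x$, and identify it with the same monomial in $w',x'$. This identifies the graded rings $R[1/x]$ and $R'[1/x']$, with $w'\doteq w$ and $x'\doteq x$. Also $\Omega'\doteq\Omega$, since their ratio is a unit on $S$. The frame conditions give $y'\doteq y+h$, with $h\in\K[w^{\pm1},x^{\pm1}]$ of degree $3$. Hence, for some $\lambda\in\K^*$,
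\[R'[1/w]=\K\Bigl[w^{\pm1},x,y+h,\frac{(y+h)^q+\lambda^{-3}w^3}x\Bigr].\]
Deleting from $h$ the monomials with positive exponent in $x$ does not change this ring. The exponent $0$ does not occur, because $q\nmid3$. So we may assume $h=0$ or $\delta(h)<0$.

Let $x^\lambda$ be an equation of $C(f^\lambda)$. The map $\theta$ of Lemma \ref{twist} sends $R[1/w]$ onto $R'[1/w]$, and $R[1/x^\lambda]$ onto $R[1/x]=R'[1/x]$. Taking intersections gives $\theta(R)=R'$. Since $\theta(x^\lambda)\doteq x'$, the curve $D$ is equivalent to $C(f^\lambda)$.

\emph{Case 2: the fibration of $S$ has two multiple fibres.}
We show that this cannot happen. The fibres of $C$ and $D$ are now irreducible. By Lemma \ref{words}, the curves of the reducible fibres in the first plane are $Q_n=\{w=0\}$ and some $C(f)=\{x=0\}$, of degrees $q$ and $d_*$. Let $(x,y,z)$ be the last frame of $f$, rescaled by powers of $w$. Put $t=x^q/w^{d_*}$. The equation of $C$ is $g=x^q+cw^{d_*}$ for some $c\ne0$.

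In the second plane the multiple fibres have the same multiplicities, so their curves have the same degrees. As in Case 1, we identify $R'[1/g']$ with $R[1/g]$ so that $w',x',g',\Omega'$ are proportional to $w,x,g,\Omega$. We have $R'[1/wx]=\K[w^{\pm1},x^{\pm1},y']$ for a homogeneous element $y'$. After multiplying $y'$ by a monomial, $dw\wedge dx\wedge dy'\doteq wx\,\Omega$. Then $y'\doteq y+h$, with $h\in\K[w^{\pm1},x^{\pm1},1/g]$ of degree $3$.

We may change $h$ by Laurent polynomials in $w,x$. So we may assume
\[h=w^ix^j\sum_{k\ge1}\frac{c_k}{(t+c)^k},\qquad0<j<q,\]
where the sum is finite. Then $\delta(h)\le(j-q)d_*<0$. By Lemma \ref{twist} with $\lambda=1$, the map $\theta\colon(w,x,y)\mapsto(w,x,y+h)$ preserves $R_{(w)}$. It also preserves $R[1/wg]=\K[w^{\pm1},x,y,z,1/g]$, since $h\in x\K[w^{\pm1},x,1/g]$. Hence it preserves $R[1/g]=R'[1/g]$. Finally, it sends $R[1/wx]$ onto $R'[1/wx]$. So $\theta(R)=R'$ and $\theta(g)=g$. Thus $C$ and $D$ are equivalent, a contradiction.
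\end{proof}

\section{Conclusion.}

By \eqref{degrees} and Theorem \ref{main}, the degrees of the cuspidal counterexamples are exactly Costa's numbers $4m+1\ge9$ and the numbers
\[q_{n\pm1}\prod_{i=1}^r(q_nj_i-1),\qquad n\ge2,\quad r\ge1,\quad j_i\ge1,\quad(-1)^{i-1}j_iq_{n\pm1}\equiv3\pmod{q_n}.\]
Below $100$, the additional degrees are $38$, $52$ and $88$. The simplest families for $n=1$ and $n=2$ have degrees $9$ and $38$:
\[\frac{(XP_1^2+Y^3P_1+cY^5)^2+P_1^5}{Y}=0,\qquad\qquad\frac{(GP_2+cP_1^4)^5+P_2^8}{P_1}=0.\]
In each family the complement does not depend on $c\in\K^*$, while the cusps for $c$ and $c'$ are isomorphic if and only if $c^3=c'^3$.

So the complement alone does not determine a cuspidal curve. Neither does the singularity alone. The quartics $YZ^3=X^4$ and $YZ^3=X^4+X^2Z^2$ both have a single singular point, of type $E_6$, but the first has one flex and the second has two.

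Finally, Theorem \ref{main} does not extend to curves with a point with two branches. Hemmig's inequivalent curves of degree $8$ with isomorphic complements have one singular point, with two branches and multiplicity sequence $(3,3,3,3,3,3,3)$ \cite[Theorems 2 and 3]{Hem19}. In suitable formal coordinates, the branches of such a point are $v=0$ and
\[u=t^2,\qquad v=t^{14}\bigl(A(u)+tB(u)\bigr),\qquad A(0)B(0)\ne0.\]
Replace $t$ by $tB/A$ and $u$ by the square of this new parameter, and multiply $v$ by a suitable unit. The second branch becomes $(t^2,t^{14}+t^{15})$, and the first is unchanged. Hemmig's curves therefore have isomorphic complements and isomorphic singularities, and yet are not equivalent.

\end{document}
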